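\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cross}{cross}

\begin{document}

\title[Cross-curvature by rotating paths]
{Cross-curvature of round spheres, Riemannian products and submersions:
a proof by rotating paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and McCann proved that the squared distance on the round sphere has
non-negative cross-curvature, and determined how this property and the
conditions of Ma, Trudinger and Wang behave under Riemannian products and
submersions. A short, self-contained proof of their theorem is given.
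The difficult assertion, which concerns the sphere, is reduced to one change of
variables in the energy of a path. This displays
$\dist^2(y,\exp_x v)-|v|^2$ as a minimum of concave quadratic polynomials
in $v$. The proof needs no Jacobi fields, no trigonometric inequalities and
no auxiliary Hilbert space. A separate sum-of-squares formula recovers the
cases of equality.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns a curvature condition on Riemannian manifolds which comes
from the regularity theory of optimal transportation. That theory is described
in Villani's book \cite{V}. The Riemannian geometry we use is standard, and can
be found in Cheeger and Ebin \cite{CE} and Besse \cite{Be}.

\subsection{Background: cross-curvature and the regularity of optimal maps}

All manifolds below are smooth, connected, complete and of positive dimension.
A Riemannian manifold $M$ carries the cost $c=\frac12\dist^2$, which is smooth
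on the open set $N\subset M\times M$ of pairs $(x,\bar x)$ with $\bar x$
outside the cut locus of $x$. Ma, Trudinger and Wang \cite{MTW}\cite{TW} found
a fourth-order condition on a cost which leads to the smoothness of optimal
maps, and Loeper \cite{L} showed that its weak form is necessary even for their
continuity. Kim and McCann \cite{KM1} interpreted the condition through the
pseudo-Riemannian metric
\begin{equation}\label{h}
h=-\tfrac12\, c_{i\bar j}\,(dx^i\otimes d\bar x^j+d\bar x^j\otimes dx^i)
\end{equation}
on $N$. Here unbarred and barred subscripts denote derivatives in the first and
second variables of $c$.

\begin{definition}[\bf cross-curvature]
Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ be the curvature of $h$. For
$(x,\bar x)\in N$, $p\in T_xM$ and $\bar p\in T_{\bar x}M$, set
\[
\cross(p,\bar p)=4\,h(R(Q,P)P,Q),\qquad P=p\oplus0,\quad Q=0\oplus\bar p .
\]
The manifold $M$ is \emph{non-negatively cross-curved} if $\cross\ge0$
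everywhere. It is {\bf A3w} if $\cross(p,\bar p)\ge0$ whenever
$p\oplus\bar p$ is $h$-null. It is {\bf A3s} if $\cross(p,\bar p)>0$ whenever
$p\oplus\bar p$ is $h$-null and $p$, $\bar p$ are both non-zero.
\end{definition}

\noindent The factor $4$ serves only to make formula \eqref{fourth} below agree
with \cite{KM2}.

\subsection{Main results}

Our purpose is to give a simple proof of the main theorem of \cite{KM2}.

\begin{theorem}[\bf Kim and McCann: spheres, submersions and products]
\label{T:main}\ 

\noindent 1) The round sphere $S^n$ has non-negative cross-curvature.

\noindent 2) Each of the conditions {\bf A3w}, {\bf A3s} and non-negative
cross-curvature passes from the total space to the base of a Riemannian
submersion $\pi:\tilde M\to M$.

\noindent 3) The Riemannian product of two non-negatively cross-curved
manifolds is non-negatively cross-curved, hence {\bf A3w}. No Riemannian
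product is {\bf A3s}.

\noindent 4) A Riemannian product $M_+\times M_-$ can be {\bf A3w} only if both
factors are non-negatively cross-curved.
\end{theorem}

\begin{proof}
See Section~\ref{S:product} for 3) and 4), Section~\ref{S:submersion} for 2),
and Section~\ref{S:sphere} for 1).
\end{proof}

The difficulty of the theorem lies in 1). Kim and McCann differentiate the
Hessian of $c$ twice, reduce to two dimensions, and control a discriminant by
inequalities between trigonometric functions \cite[Section~6]{KM2}. Their
result strengthened Loeper's theorem that the sphere is {\bf A3s} \cite{L2}.
Other computations were given by Figalli and Rifford \cite{FR} and, for all
positively curved locally symmetric spaces, by Delano\"e and Rouvi\`ere
\cite{DR}.

We replace these computations by the identity
\begin{equation}\label{key}
\dist^2(y,\exp_xv)-|v|^2
=\min_{\gamma}\int_0^1\big(|\dot\gamma+A_v\gamma|^2-|v|^2\big)\,d\tau .
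\end{equation}
Here $A_v$ is the infinitesimal rotation of the plane of $x$ and $v$ which moves
$x$ with velocity $v$, and $\gamma$ ranges over the paths in $S^n$ from $y$ to
$x$. This set of paths does not depend on $v$. The rotation moves no point of
the sphere faster than $x$, so the integrand is concave in $v$, and hence so is
the minimum. Assertion 1) then follows from the second derivative test at
$y=x$.

The closest earlier work is that of Lebedeva, Petrunin and Zolotov \cite{LPZ},
who obtain this concavity on the injectivity domain, and from it non-negative
cross-curvature, for biquotients of compact Lie groups and so for spheres.
They realize such a space as the image of a Hilbert space under a submetry,
following a construction of Terng and Thorbergsson \cite{TT}. They deduce a
comparison property for configurations of points indexed by trees, and extract
the concavity from a degenerating family of seven-point configurations. Thus
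the concavity statement is not new. What we contribute is its direct proof by
\eqref{key}, which takes place on the sphere and bypasses all three steps.
The substitution behind \eqref{key} is the passage to a rotating frame familiar
from mechanics. Its use here was suggested by the gauge transformations of
\cite{TT}.

\begin{remark}[\bf arguments retained from Kim and McCann]
Lemma~\ref{L:fourth} is due to Kim and McCann \cite{KM1}; we include a proof.
The step from concavity to cross-curvature is the easy direction of
\cite[Theorem~2.10]{KM2}. Assertions 2)--4) already had short proofs in
\cite{KM2}, and we keep their ideas, with small economies: the second
derivative test replaces a fourth-order Taylor expansion in 2), and 4) is
tested on the diagonal of one factor. Synthetic versions of the results on
non-negative cross-curvature in 2) and 3) are given by L\'eger, Todeschi and
Vialard \cite{LTV}.
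\end{remark}

Section~\ref{S:pre} expresses cross-curvature as a fourth derivative of the
cost. Sections~\ref{S:product}, \ref{S:submersion} and~\ref{S:sphere} treat
products, submersions and the sphere, and each depends only on
Section~\ref{S:pre}. Section~\ref{S:equality}, which is not needed for
Theorem~\ref{T:main}, finds where the cross-curvature of the sphere vanishes.

\section{Preliminaries}\label{S:pre}

The \emph{injectivity domain} at $x\in M$ is
\[
I(x)=\{v\in T_xM \ | \ \dist(x,\exp_x\lambda v)=\lambda|v|
\text{ for some }\lambda>1\}.
\]
We recall that $I(x)$ is open, that $\exp_x$ maps it diffeomorphically onto
$\{\bar x \ | \ (x,\bar x)\in N\}$, and that $N$ is invariant under exchange of
the two factors. The first variation formula gives the differential $Dc$ of $c$
in its first variable:
\begin{equation}\label{first variation}
Dc(x,\exp_xv)=-\langle v,\cdot\,\rangle,\qquad v\in I(x).
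\end{equation}

\begin{lemma}[\bf cross-curvature as a fourth derivative]\label{L:fourth}
Let $v\in I(x)$ and $p,q\in T_xM$. Put $\bar x(t)=\exp_x(v+tq)$ and
$\bar p=\dot{\bar x}(0)$, and let $x(s)$ be any smooth curve with $x(0)=x$ and
$\dot x(0)=p$. Then $h(p\oplus\bar p,p\oplus\bar p)=\langle p,q\rangle$ and
\begin{equation}\label{fourth}
\CC_v(p,q):=\cross(p,\bar p)
=-2\,\frac{\partial^4}{\partial s^2\partial t^2}\Big|_{s=t=0}c(x(s),\bar x(t)).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{first variation}, $c_i(x,\bar x(t))p^i=-\langle v+tq,p\rangle$.
Differentiating in $t$ gives the first claim.

For the second, use any chart near $x$ on the first factor, and the chart
$\exp_x^{-1}$ on the second. By \eqref{first variation} the functions
$c_i(x,\cdot)$ are then linear. Extend $P=p\oplus0$ and $Q=0\oplus\bar p$ to
fields with constant coefficients. For a coordinate field $Z$, Koszul's formula
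and \eqref{h} give
\begin{align*}
2h(\nabla_PQ,Z)&=Ph(Q,Z)+Qh(P,Z)-Zh(P,Q)=0,\\
h(\nabla_QQ,Z)&=Qh(Q,Z).
\end{align*}
Indeed, in the first line one of the first two terms is zero and the other
equals $-\frac12PQZc=Zh(P,Q)$. The second line is zero if $Z$ is tangent to the
second factor. Otherwise it equals $-\frac12QQZc$, which vanishes at
$(x,\bar x(0))$ by linearity. So $\nabla_PQ=\nabla_QP=0$ identically, and
$\nabla_QQ=0$ at $(x,\bar x(0))$. At that point, therefore,
\[
h(R(Q,P)P,Q)=h(\nabla_Q\nabla_PP,Q)=Qh(\nabla_PP,Q)=QPh(P,Q)=-\tfrac12QQPPc .
\]
Finally, $\partial_s^2|_{s=0}\,c(x(s),\bar x(t))$ differs from
$PPc(x,\bar x(t))$ by $c_i(x,\bar x(t))\ddot x^i(0)$, which is affine in $t$.
This proves \eqref{fourth}.
\end{proof}

The map $q\mapsto\bar p$ is a linear isomorphism. Hence the three conditions
say that, for all $x\in M$ and $v\in I(x)$,
\begin{center}
\begin{tabular}{ll}
non-negative cross-curvature: & $\CC_v(p,q)\ge0$ for all $p,q$;\\
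{\bf A3w}: & $\CC_v(p,q)\ge0$ for all orthogonal $p,q$;\\
{\bf A3s}: & $\CC_v(p,q)>0$ for all non-zero orthogonal $p,q$.
\end{tabular}
\end{center}

\section{Riemannian products}\label{S:product}

On $M_+\times M_-$ the cost is $c_++c_-$, the exponential map acts on each
factor separately, and $I(x_+,x_-)=I(x_+)\times I(x_-)$. So \eqref{fourth} gives
\begin{equation}\label{sum}
\CC_v(p,q)=\CC^+_{v_+}(p_+,q_+)+\CC^-_{v_-}(p_-,q_-).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T:main}(3)]
If both terms in \eqref{sum} are non-negative, so is $\CC$. Non-zero vectors of
the form $p=(p_+,0)$ and $q=(0,q_-)$ are orthogonal and make both terms vanish,
so {\bf A3s} fails.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main}(4)]
Suppose, say, that $\CC^+_{v_+}(p_+,q_+)<0$. Choose a unit vector $e$ at some
point $x_-\in M_-$, and set
\[
v_-=0,\qquad p_-=e,\qquad q_-=\lambda e,\qquad
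\text{where }\lambda=-\langle p_+,q_+\rangle .
\]
Then $\langle p,q\rangle=0$. For small $s$ and $t$ we have
$c_-(\exp_{x_-}se,\exp_{x_-}t\lambda e)=\frac12(s-\lambda t)^2$, so
$\CC^-_0(p_-,q_-)=0$ by \eqref{fourth}. Thus $\CC_v(p,q)<0$, and {\bf A3w} fails.
\end{proof}

\section{Cross-curvature under Riemannian submersion}\label{S:submersion}

Let $\pi:\tilde M\to M$ be a Riemannian submersion. This means that $\pi$ is a
surjective submersion, and that $d\pi$ is an isometry on each \emph{horizontal}
space $(\ker d\pi)^\perp$. For $w\in T_xM$, write $\tilde w$ for its horizontal
lift at a given point $\tilde x$ above $x$. We use two standard facts
\cite[Chapter~9]{Be}: $\pi$ does not increase distances, and the geodesic
$\tau\mapsto\exp_{\tilde x}\tau\tilde w$ is horizontal and projects to
$\tau\mapsto\exp_x\tau w$. As long as the latter geodesic minimizes, they give
\[
\tau|w|=\dist(x,\exp_x\tau w)\le\dist(\tilde x,\exp_{\tilde x}\tau\tilde w)
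\le\tau|w| .
\]
Writing $\tilde c$ for the cost on $\tilde M$, we conclude that
\begin{equation}\label{lift}
w\in I(x)\quad\Longrightarrow\quad \tilde w\in I(\tilde x)\ \text{ and }\
\tilde c(\tilde x,\exp_{\tilde x}\tilde w)=c(x,\exp_xw).
\end{equation}

\begin{theorem}[\bf Kim and McCann's O'Neill type inequality]\label{T:ONeill}
Let $v\in I(x)$, $p,q\in T_xM$ and $\tilde x\in\pi^{-1}(x)$. There is a vector
$\hat p\in T_{\tilde x}\tilde M$, not necessarily horizontal, such that
$d\pi(\hat p)=p$ and
\[
\CC_v(p,q)\ge\tilde\CC_{\tilde v}(\hat p,\tilde q).
\]
\end{theorem}

\begin{proof}
Put $y(t)=\exp_x(v+tq)$ and $\tilde y(t)=\exp_{\tilde x}(\tilde v+t\tilde q)$.
Take a curve $x(s)$ with $x(0)=x$ and $\dot x(0)=p$. For small $s$ write
$x(s)=\exp_{y(0)}w(s)$ with $w(s)\in I(y(0))$, and lift this curve from
$\tilde y(0)$:
\[
\tilde x(s)=\exp_{\tilde y(0)}\tilde w(s).
\]
The geodesic $\tau\mapsto\exp_{\tilde x}(1-\tau)\tilde v$ is horizontal and
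projects to the unique minimizing geodesic from $y(0)$ to $x$. Its initial
velocity is therefore $\tilde w(0)$, so $\tilde x(0)=\tilde x$. Set
$\hat p=\dot{\tilde x}(0)$. Since $\tilde x(s)$ projects to $x(s)$, we have
$d\pi(\hat p)=p$.

Near the origin, consider the smooth function
\[
F(s,t)=\tilde c(\tilde x(s),\tilde y(t))-c(x(s),y(t)).
\]
It is non-negative because $\pi$ does not increase distances. It vanishes on
both axes by \eqref{lift}, applied at $x$ and at $y(0)$. Hence
$g(s)=\partial_t^2F(s,0)$ satisfies $g\ge0$ and $g(0)=0$, so that
$g''(0)\ge0$. By \eqref{fourth},
$2g''(0)=\CC_v(p,q)-\tilde\CC_{\tilde v}(\hat p,\tilde q)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main}(2)]
Since $\tilde q$ is horizontal,
$\langle\hat p,\tilde q\rangle=\langle p,q\rangle$. Moreover $\hat p$ and
$\tilde q$ are non-zero when $p$ and $q$ are. So Theorem~\ref{T:ONeill} carries
each of the three conditions at the end of Section~\ref{S:pre} from $\tilde M$
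to $M$.
\end{proof}

\section{The sphere is non-negatively cross-curved}\label{S:sphere}

Let $S^n\subset\R^{n+1}$ be the unit sphere, and fix $x\in S^n$. For
$v\in T_xS^n=x^\perp$ define a skew-symmetric operator, depending linearly on
$v$, by
\[
A_vz=\langle x,z\rangle v-\langle v,z\rangle x .
\]
For $v\ne0$ it acts on the plane of $x$ and $v$ as $|v|$ times the quarter turn
from $x$ towards $v$, and it vanishes on the orthogonal complement. Therefore
\begin{equation}\label{rotation}
e^{A_v}x=\exp_xv,\qquad\text{and}\qquad |A_vz|\le|v|\ \text{ for all }z\in S^n .
\end{equation}

\begin{theorem}[\bf concavity by rotating paths]\label{T:concave}
For all $x,y\in S^n$, the function $v\mapsto\dist^2(y,\exp_xv)-|v|^2$ is
concave on $T_xS^n$.
\end{theorem}

\begin{proof}
The substitution $\sigma(\tau)=e^{\tau A_v}\gamma(\tau)$ is a bijection from
the smooth paths $\gamma:[0,1]\to S^n$ joining $y$ to $x$ onto the smooth paths
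$\sigma:[0,1]\to S^n$ joining $y$ to $\exp_xv$. Since $e^{\tau A_v}$ is
orthogonal, $|\dot\sigma|=|\dot\gamma+A_v\gamma|$. The squared distance between
two points is the minimum of $\int_0^1|\dot\sigma|^2d\tau$ over the paths
joining them. This proves \eqref{key}, that is,
\[
\dist^2(y,\exp_xv)-|v|^2
=\min_\gamma\int_0^1\Big(|\dot\gamma|^2+2\langle\dot\gamma,A_v\gamma\rangle
-\big(|v|^2-|A_v\gamma|^2\big)\Big)\,d\tau .
\]
For fixed $\gamma$ and $\tau$, the first two terms are affine in $v$, while
$|v|^2-|A_v\gamma|^2$ is a non-negative quadratic form in $v$ by
\eqref{rotation}. So each integral is concave in $v$, and a minimum of concave
functions is concave.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main}(1)]
With the notation of Lemma~\ref{L:fourth}, the function
\[
g(s)=\frac{\partial^2}{\partial t^2}\Big|_{t=0}
\Big(|v+tq|^2-\dist^2(x(s),\bar x(t))\Big)
\]
is smooth near $s=0$, and $g\ge0$ by Theorem~\ref{T:concave}. Also $g(0)=0$,
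because $\dist(x,\bar x(t))=|v+tq|$ for small $t$. Hence
$\CC_v(p,q)=g''(0)\ge0$.
\end{proof}

\noindent All four assertions of Theorem~\ref{T:main} are now proved.

\section{The equality case on the sphere}\label{S:equality}

Beyond their main theorem, Kim and McCann found the zeros of the
cross-curvature of the sphere, a refinement they call \emph{almost positivity}
\cite[Theorem~6.2]{KM2}; see \cite{DR} for an extension. For completeness we
recover it from Euler's partial fraction expansion of the cotangent. We claim
no priority for the use of this classical expansion.

\begin{theorem}[\bf cross-curvature of the sphere as a sum of squares]
\label{T:squares}
Let $v,p,q\in T_xS^n$ with $|v|<\pi$, and put $b_k=k^2\pi^2-|v|^2>0$. Then
\[
\CC_v(p,q)=8\sum_{k=1}^\infty\left(
\frac1{b_k}\Big|\,q\wedge p+\frac{2\langle v,q\rangle}{b_k}\,v\wedge p\,\Big|^2
+\frac{|q|^2\,|v\wedge p|^2}{b_k^2}\right).
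\]
In particular, for non-zero $p$ and $q$, we have $\CC_v(p,q)=0$ if and only if
$v$ and $q$ are both multiples of $p$.
\end{theorem}

\begin{proof}
Let $\rho=|v|$. The Hessian of $c(\cdot,\exp_xv)$ at $x$ has the well-known
eigenvalues $1$ along $v$ and $\rho\cot\rho$ on $v^\perp$. By Euler's expansion,
its value on $(p,p)$ is
\[
|p|^2-\frac{1-\rho\cot\rho}{\rho^2}\,|v\wedge p|^2
=|p|^2-2\sum_{k=1}^\infty\frac{|v\wedge p|^2}{k^2\pi^2-|v|^2},
\]
and the right side is also correct at $v=0$. Take $x(s)=\exp_xsp$ in
\eqref{fourth}, and set $a(t)=(v+tq)\wedge p$ and $b_k(t)=k^2\pi^2-|v+tq|^2$.
The terms $|a|^2/b_k$ and their first two derivatives are $O(k^{-2})$,
uniformly for small $t$. So $\CC_v(p,q)=4\sum_k(|a|^2/b_k)''(0)$. Since $a$ is
affine,
\[
\Big(\frac{|a|^2}{b_k}\Big)''
=\frac2{b_k}\Big|a'-\frac{b_k'}{b_k}\,a\Big|^2-\frac{b_k''}{b_k^2}\,|a|^2 .
\]
Substituting $a'=q\wedge p$, $b_k'(0)=-2\langle v,q\rangle$ and
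$b_k''=-2|q|^2$ gives the formula. When $q\neq0$, the sum vanishes exactly when
$v\wedge p=0$ and $q\wedge p=0$.
\end{proof}

\begin{remark}[\bf quotients of the sphere]
Non-zero orthogonal vectors are not multiples of one another, so
Theorem~\ref{T:squares} contains Loeper's result \cite{L2} that $S^n$ is
{\bf A3s}. By Theorem~\ref{T:main}(2), so is every Riemannian submersion
quotient of the sphere, including $\mathbf{CP}^m$ and $\mathbf{HP}^m$, as was
first shown in \cite{KM2}.
\end{remark}

\begin{thebibliography}{MTW}

\bibitem[Be]{Be} A.~L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem[CE]{CE} J.~Cheeger and D.~G. Ebin, \emph{Comparison Theorems in
Riemannian Geometry}, North-Holland, 1975.

\bibitem[DR]{DR} Ph.~Delano\"e and F.~Rouvi\`ere, Positively curved Riemannian
locally symmetric spaces are positively squared distance curved,
\emph{Canad. J. Math.} 65 (2013), 757--767.

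\bibitem[FR]{FR} A.~Figalli and L.~Rifford, Continuity of optimal transport
maps and convexity of injectivity domains on small deformations of $S^2$,
\emph{Comm. Pure Appl. Math.} 62 (2009), 1670--1706.

\bibitem[KM1]{KM1} Y.-H. Kim and R.~J. McCann, Continuity, curvature, and the
general covariance of optimal transportation, \emph{J. Eur. Math. Soc.} 12
(2010), 1009--1040.

\bibitem[KM2]{KM2} Y.-H. Kim and R.~J. McCann, Towards the smoothness of
optimal maps on Riemannian submersions and Riemannian products (of round
spheres in particular), \emph{J. Reine Angew. Math.} 664 (2012), 1--27.
Statements are numbered as in arXiv:0806.0351.

\bibitem[LPZ]{LPZ} N.~Lebedeva, A.~Petrunin and V.~Zolotov, Bipolar comparison,
\emph{Geom. Funct. Anal.} 29 (2019), 258--282; arXiv:1711.09423.

\bibitem[LTV]{LTV} F.~L\'eger, G.~Todeschi and F.-X. Vialard, Nonnegative
cross-curvature in infinite dimensions: synthetic definition and spaces of
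measures, arXiv:2409.18112.

\bibitem[L1]{L} G.~Loeper, On the regularity of solutions of optimal
transportation problems, \emph{Acta Math.} 202 (2009), 241--283.

\bibitem[L2]{L2} G.~Loeper, Regularity of optimal maps on the sphere: the
quadratic cost and the reflector antenna, \emph{Arch. Ration. Mech. Anal.} 199
(2011), 269--289.

\bibitem[MTW]{MTW} X.-N. Ma, N.~S. Trudinger and X.-J. Wang, Regularity of
potential functions of the optimal transportation problem,
\emph{Arch. Ration. Mech. Anal.} 177 (2005), 151--183.

\bibitem[TT]{TT} C.-L. Terng and G.~Thorbergsson, Submanifold geometry in
symmetric spaces, \emph{J. Differential Geom.} 42 (1995), 665--718.

\bibitem[TW]{TW} N.~S. Trudinger and X.-J. Wang, On the second boundary value
problem for Monge--Amp\`ere type equations and optimal transportation,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 8 (2009), 143--174.

\bibitem[V]{V} C.~Villani, \emph{Optimal Transport: Old and New}, Springer,
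2009.

\end{thebibliography}

\end{document}
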